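# Multitype continuum random graphs as scaling limits of critical inhomogeneous random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the metric scaling limits of critical random graphs with independent edges, under a second and a third moment bound on the rows of the matrix of edge intensities. The matrix may have any rank, it need not be irreducible or have a spectral gap, and the degrees may be heavy-tailed. The limits are random metric spaces with vector-valued measures, which we call *multitype continuum random graphs*. They have one type for each eigenvalue in the critical window. Convergence holds in the Gromov–Prohorov topology when every type has infinite variation, and in the Gromov–Hausdorff–Prohorov topology under a bound on the height of the associated branching process. In particular, we obtain the scaling limit of weakly coupled critical stochastic block models, with or without degree correction.

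## 1. Introduction

This article identifies the scaling limits of critical random graphs in which several communities are critical at the same time. The limiting spaces remember the communities: each carries one measure per type.

The subject begins with Aldous' theorem on the component sizes of the critical Erdős–Rényi graph [Ald97] and with its metric counterpart.

**Theorem 1.1** ([ABG12], and [ABGM17] for the measures). *Rank the components of $G(n,n^{-1}+\lambda n^{-4/3})$ by size. Give each edge length $n^{-1/3}$ and each vertex mass $n^{-2/3}$. The resulting spaces converge in distribution in the Gromov–Hausdorff–Prohorov (GHP) topology.*

This has been extended in two directions. For rank-one graphs, the works [BSW17, BHS18, BDW21] give metric limits in the regimes of Aldous and Limic [AL98], including heavy-tailed ones. Beyond rank one, the Erdős–Rényi limit is known for finite-type graphs [BBSW14] and for graphs converging to a sufficiently regular $L^3$ graphon [BBBSW23]. Bipartite models are treated in [Wan23, HW25]. In each case the limit has a single type.

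Konarovskyi and Limic [KL21] found a critical regime of the stochastic block model in which the blocks do not merge into one type. As far as we know, the results in that regime concern only component sizes [KL21, CKL24, Cla24]. Angtuncio Hernández and Clancy [AC25] constructed multitype Lévy trees as limits of multitype branching trees, and named the geometry of these graphs as the eventual goal. We obtain that geometry as a case of the following result.

**Theorem 1.2** (Informal statement of Theorems 2.4 and 2.5). *Let $G_n$ have independent edges with intensity matrix $\kappa$, where $\|\kappa\|\le1+O(1/a_n)$. Assume moment bounds on the rows of $\kappa$ and a bound on the height of the associated branching process. Divide distances by $a_n$. Along subsequences, the components either vanish or converge in the GHP sense to a multitype continuum random graph $\mathscr G(A,\beta,c)$. Its number of types is the number of eigenvalues of $\kappa$ within $O(1/a_n)$ of $1$, and its parameters are read from the corresponding eigenvectors.*

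### 1.1. Outline of proof technique

The types are not given in advance. We first recover them from $\kappa$, by showing that the critical eigenspace has an almost nonnegative orthogonal basis.

We then colour each edge red with probability $L/a_n$, and blue otherwise. For large $L$ the blue graph is subcritical. The vector masses of its clusters converge to the jumps of the first passage process of a random field.

Finally, we measure a path by its number of red edges divided by $L$. A first moment bound shows that this approximates the rescaled distance when $L$ is large. The metric limit therefore follows from the limit of the cluster masses, and no height process is needed.

## 2. Main Results

### 2.1. Ensembles of measured spaces

A *measured space* is a complete separable metric space with a finite vector-valued measure having nonnegative coordinates. Two are identified if their supports are isometric by a measure-preserving map. The Gromov–Prohorov distance $d_{\rm GP}$ is the infimum, over isometric embeddings into a common space, of the sum of the Prohorov distances between the coordinate measures. It is complete and separable. Adding the Hausdorff distance gives $d_{\rm GHP}$ on compact spaces. We use three facts from [GPW09, DGP11, ALW16].

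**F.1** Convergence for $d_{\rm GP}$ to a non-null space is equivalent to convergence of the total mass and, for each $k$, of the joint law of the types and mutual distances of $k$ independently sampled points.

**F.2** A family of bounded mass is relatively compact if for each $\varepsilon>0$ there are $J,R$ such that every member is covered, up to mass $\varepsilon$, by $J$ balls of radius $\varepsilon$ with centres within distance $R$ of each other.

**F.3** Let compact spaces converge for $d_{\rm GP}$. If for each $\varepsilon>0$ the masses of their $\varepsilon$-balls are uniformly bounded below, then the limit is compact and they converge for $d_{\rm GHP}$.

An *ensemble* is an unordered countable family $(\mathcal X_k)$ of measured spaces with square-summable masses, padded with null spaces. Ensembles form a Polish space under
$$\mathsf D=\inf_{\text{matchings}}\Big[\sup_k d_{\rm GP}(\mathcal X_k,\mathcal X_k')+\Big(\sum_k|\mu(\mathcal X_k)-\mu'(\mathcal X_k')|^2\Big)^{1/2}\Big].$$
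Random ensembles converge *in the GHP sense* if they can be coupled and matched so that $\mathsf D\to0$ and each non-null limiting space is compact and is the $d_{\rm GHP}$-limit in probability of its partners. For a graph component, the Hausdorff distance refers to its whole vertex set.

### 2.2. Multitype continuum random graphs

**Definition 2.1.** Let $A$ be a symmetric $d\times d$ matrix, and let $\beta,c_1,c_2,\dots\in\mathbb R_+^d$. The triple $(A,\beta,c)$ is *admissible* if
$$\sum_j|c_j|^3<\infty,\qquad A_{ik}\ge\sum_jc_j^ic_j^k\quad(i\ne k).$$
It has *infinite variation* if, for every $i$, either $\beta_i>0$ or $\sum_j(c^i_j)^2=\infty$.

Fix such a triple of infinite variation. Take independent standard Brownian motions $W_i$ and standard exponential variables $\xi_j$. For $\mathbf t\in\mathbb R_+^d$ set
$$X_i(\mathbf t)=(A\mathbf t)_i+\sqrt{\beta_i}\,W_i(t_i)-\tfrac12\beta_it_i^2+\sum_jc_j^i\big(\mathbf 1_{\{\xi_j\le c_j\cdot\mathbf t\}}-c_j\cdot\mathbf t\big).\tag{2.1}$$
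The series converges by Lemma 4.1. For $d=1$, this is the process of [AL98]. Following the idea of [CM20], define the first passage process $T=(T_1,\dots,T_d)$ by
$$T_i(s)=\inf\{t_i:\mathbf t\in\mathcal U(s)\},\qquad\mathcal U(s)=\{\mathbf t\in\mathbb R_+^d:X_k(\mathbf t)<-s\text{ for all }k\}.$$
It is nondecreasing and right-continuous in $s$. Write $T^L$ for this process when $A$ is replaced by $A-LI$.

**Construction 2.2.** For large $L$, the process $T^L$ is finite and is the sum of its jumps $x_1,x_2,\dots\in\mathbb R_+^d$, which are square-summable (Proposition 5.1). Given the jumps, join $k\neq l$ independently with probability $1-e^{-Lx_k\cdot x_l}$. Give each edge length $1/L$, and give vertex $k$ the vector mass $x_k$. Let $\mathscr G^L$ be the ensemble of components.

**Definition 2.3.** The *multitype continuum random graph* $\mathscr G(A,\beta,c)$ is the limit in distribution of $\mathscr G^L$ as $L\to\infty$. Its measure is denoted by $\mu=(\mu^1,\dots,\mu^d)$.

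The limit is shown to exist in Section 6.3.

### 2.3. The random graphs

For each $n$, let $V$ be a finite set and let $\kappa=(\kappa_{uv})_{u,v\in V}$ be symmetric and nonnegative. In $G_n$, distinct vertices $u,v$ are joined by an independent Poisson$(\kappa_{uv})$ number of edges. Multiple edges do not affect distances, so this covers arbitrary edge probabilities less than $1$. We usually omit $n$ from the notation.

Let $\kappa_v$ be the row of $v$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. Let $a=a_n\to\infty$, and let $K$ be a constant.

**A.1** There are weights $r_v\ge\sqrt a\,\|\kappa_v\|$ with $\sum_vr_v^2\le Ka$ and $\sum_vr_v^3\le K$.

**A.2** $\|\kappa\|\le1+K/a$.

Label the vertices $1,2,\dots$ in nonincreasing order of $r_v$, and put $w=r/a$.

**A.3** For some $d\ge1$ we have $\omega:=a(1-\lambda_{d+1})\to\infty$. The span of the top $d$ eigenvectors has an orthogonal basis $y^1,\dots,y^d$ with $\|y^i\|^2=a$ and $\|(y^i)^-\|^2=o(a)$. With $y_v=(y_v^1,\dots,y_v^d)$, for all $i,k,j$,
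$$A^n_{ik}:=\langle y^i,(\kappa-I)y^k\rangle\to A_{ik},\qquad y_j\to c_j,\qquad\sum_v(y_v^i)^3\to\beta_i+\sum_j(c_j^i)^3.$$

**A.4** The triple $(A,\beta,c)$ has infinite variation.

Put $q_0\equiv1$ and $q_{k+1}=1-e^{-\kappa q_k}$. Then $q_k(v)$ is the probability that the Poisson branching process with mean matrix $\kappa$, started from $v$, reaches generation $k$. The last assumption plays the role of Assumption A.6 of [AC25].

**A.5** For each $\varepsilon>0$ there is $C_\varepsilon$ such that $q_{\lceil\varepsilon a\rceil}\le C_\varepsilon r$ for all large $n$.

Let $\mathscr G_n$ be the ensemble of components of $G_n$, with graph distances divided by $a$ and with measure $\mu_n(\{v\})=y_v^+/a\in\mathbb R_+^d$. A *mass function* is a vector $m$ with $0\le m\le Cw$, where $C$ does not depend on $n$. We write $\langle y,f\rangle=\sum_vy_vf(v)$ and $f(B)=\sum_{v\in B}f(v)$.

### 2.4. Main Result

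**Theorem 2.4** (Convergence). *Under A.1–A.4, $\mathscr G_n$ converges in distribution for $\mathsf D$ to $\mathscr G(A,\beta,c)$. If $m$ is a mass function with $\langle y,m\rangle\to\theta$, the same holds with the measures $(\mu_n,m)$ and the limit $(\mu,\theta\cdot\mu)$. If A.5 also holds, the convergence is in the GHP sense.*

**Theorem 2.5** (Classification). *Assume A.1 and A.2. Every subsequence has a further subsequence along which one of the following holds.*

1. *The sum of $w(\mathcal C)^2$ over the components $\mathcal C$ tends to $0$ in probability.*
2. *A.3 holds with an admissible triple. In this case A.5 implies A.4.*

*Conversely, every admissible triple arises from a sequence satisfying A.1–A.3.*

Thus, under A.1, A.2 and A.5 alone, the components converge along subsequences, and every non-trivial limit is a multitype continuum random graph.

The vertex $j$ with $c_j\ne0$ is a *hub*. When no hub belongs to two types, the limit has a second description.

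**Theorem 2.6** (Gluing). *Let $(A,\beta,c)$ be admissible and of infinite variation, and let each $c_j$ have at most one nonzero coordinate. Take independent single-type ensembles $\mathscr G(A_{ii},\beta_i,c^i)$ with measures $\mu^i$. For each $i<k$, identify the pairs of points given by an independent Poisson process of intensity $A_{ik}\,\mu^i\otimes\mu^k$. The components of the completed metric quotient have the law of $\mathscr G(A,\beta,c)$.*

### 2.5. Discussion

By uniqueness of limits, $\mathscr G(\lambda,1,0)$ is the limit in Theorem 1.1. For $d=1$ we likewise recover the graphs of [BDW21], up to normalisation, whenever both theorems apply. Theorem 2.6 is then the analogue for graphs of the gluing of single-type Lévy trees in [AC25]. Hubs shared between types occur when communities overlap.

Several ingredients have earlier sources. Building critical components from subcritical clusters goes back to [AL98], and is the basis of the universality method of [BBSW14, BBBSW23]. That method requires an averaging theorem for distances inside clusters, which counting red edges allows us to avoid. The link between lengths and Poisson cuts is familiar from [AP98]. Rossignol [Ros21] studied Poisson gluing of the single-type Brownian limit. A field encoding of the masses in block models appears in [CKL24]. Section 3 is related to the spectral theory of metastability [Dav82], and Section 6.4 adapts an argument of [NP08]. The recent work [HS26] studies sizes and surplus for general kernels with a single-type limit.

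We do not prove that A.5 is necessary, and we do not bound the diameters of all small components at once, as [ABG12] does. Nor do we express the limit as a change of measure of the trees of [AC25].

### 2.6. Applications

#### 2.6.1. Arbitrary kernels on the Erdős–Rényi scale

**Corollary 2.7.** *Let $|V|=n$, $\sum_v\|\kappa_v\|^3=O(n^{-1/2})$ and $\|\kappa\|\le1+O(n^{-1/3})$. Give each edge length $n^{-1/3}$ and each vertex mass $n^{-2/3}$. Along subsequences, either the largest mass tends to $0$ in probability, or the components converge in the GHP sense to some $\mathscr G(A,\beta,c)$ with measure $\theta\cdot\mu$, where $\theta\in(0,\infty)^d$.*

By Jensen's inequality, the moment condition holds whenever $n^{-2}\sum_{u,v}(n\kappa_{uv})^3$ is bounded.

*Proof.* Take $a=n^{1/3}$ and $r_v=\sqrt a\|\kappa_v\|+1/a$. Hölder's inequality gives A.1, and $m\equiv a^{-2}$ is a mass function.

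The map $x\mapsto(1-e^{-\sqrt x})^2$ is concave. Hence $\gamma_k=\|q_k\|/\sqrt n$ satisfies $\gamma_{k+1}\le1-e^{-(1+K/a)\gamma_k}$, and so
$$1/\gamma_{k+1}\ge e^{-K/a}/\gamma_k+1/2.$$
Thus $\|q_k\|\le C_\varepsilon\sqrt a$ for $k=\lceil\varepsilon a\rceil-1$. Since $q_{k+1}(v)\le\|\kappa_v\|\|q_k\|$, A.5 holds, and Theorems 2.4 and 2.5 apply.

Finally, $\sum|y^i_v|\ge a^2/\sum|y^i_v|^3$, where the denominator is bounded by (3.2) below, and $\sum(y^i_v)^-=o(a^2)$. So $\theta_i>0$. ∎

#### 2.6.2. The stochastic block model

Take $d$ blocks of $n$ vertices. Join vertices of blocks $i$ and $k$ with probability $(\mathbf 1_{\{i=k\}}+A_{ik}n^{-1/3})/n$, where $A_{ik}\ge0$ for $i\ne k$. This includes the regime of [KL21].

Here $a=n^{1/3}$, and $y^i$ equals $n^{-1/3}$ on block $i$ and $0$ elsewhere. A.5 holds as in Corollary 2.7. The components therefore converge in the GHP sense to $\mathscr G(A,\mathbf 1,0)$. By Theorem 2.6, this consists of $d$ independent limits from Theorem 1.1, glued at Poisson pairs of points.

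#### 2.6.3. The degree-corrected block model with power-law weights

Fix $\alpha\in(1/3,1/2)$ and $A$ as above. For $1\le v\le n$ put $z_v=v^{-\alpha}$, and let $a=\sum_vz_v^2$ and $Q=I+A/a$. Give the pair $(u,i),(v,k)$ the intensity $z_uz_vQ_{ik}/a$.

Then A.1–A.4 hold with $r=2z$, $\beta=0$, and hubs $j^{-\alpha}e_i$ for $j\ge1$ and $i\le d$. The constant $n^{\alpha-1}$ is a mass function with $\theta_i=1/(1-\alpha)$.

To check A.5, put $t_k^i=\sum_vz_vq_k(v,i)/a$ and $\ell=Qt_k$. Then
$$t^i_{k+1}=\ell_i-\psi(\ell_i)/a,\qquad\psi(x)=\sum_vz_v(e^{-xz_v}-1+xz_v).$$
We have $|t_0|=O(n^\alpha)$. The terms with $xz_v\ge1$ give $\psi(x)\ge c'x^\gamma$ for $1\le x\le Cn^\alpha$, where $\gamma=1/\alpha-1>1$. Also $|t_{k+1}|^2\le|\ell|^2-\sum_i\ell_i\psi(\ell_i)/a$. So for large $M$,
$$|t_{k+1}|\ge M\quad\text{implies}\quad|t_k|\ge|t_{k+1}|+c''|t_{k+1}|^\gamma/a.$$
Summing over dyadic ranges, $|t_k|$ falls below $M$ within $C\log n+CaM^{1-\gamma}$ steps. Since $q_{k+1}(v,i)\le z_v|Qt_k|$, A.5 follows. These graphs therefore also converge in the GHP sense.

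### 2.7. Overview of the Article

Section 3 constructs the types and proves Theorem 2.5. Section 4 gives two properties of the field $X$. Section 5 finds the limit of the subcritical cluster masses. Section 6 proves Theorems 2.4 and 2.6.

## 3. Types in the Discrete

The letter $C$ denotes constants independent of $n$, and $o(r_v)$ is uniform in $v$. We write $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm. By A.1,
$$|(\kappa f)_v|\le\frac{r_v\|f\|}{\sqrt a},\qquad\|\kappa f\|\le\frac{\langle r,|f|\rangle}{\sqrt a},\qquad\|\kappa\|_{\rm HS}^2\le K,\qquad r_J\le(K/J)^{1/3}.\tag{3.1}$$
View $y$ as a $V\times d$ matrix. Let $\Pi=yy^{\mathsf T}/a$ be the projection onto its span, put $f^\perp=(I-\Pi)f$, and let $Q=I+A^n/a$. For large $n$,
$$\kappa y=yQ,\qquad|y_v|\le2r_v,\qquad\|(I-\kappa)^{-1}f^\perp\|\le(a/\omega)\|f\|.\tag{3.2}$$
The second bound follows from the first identity and (3.1). The inverse is taken on the range of $I-\Pi$.

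### 3.1. An almost nonnegative basis

**Lemma 3.1.** *Under A.1 and A.2, every subsequence has a further subsequence along which either $a(1-\lambda_1)\to\infty$ or A.3 holds.*

*Proof.* At most $4K$ eigenvalues exceed $1/2$. We may therefore assume that each $a(1-\lambda_l)$ converges in $(-\infty,\infty]$, with a finite limit exactly for $l\le d$. Suppose $d\ge1$, and take any orthogonal basis of the top eigenspace with $\|y^i\|^2=a$. The quantities in A.3 are bounded, so they converge along a subsequence. It remains to make the negative parts small by a fixed rotation.

Choose integers $\ell$ with $a/\omega\ll\ell\ll a$. The matrix $\kappa((I+\kappa)/2)^\ell$ is nonnegative. By the spectral theorem and (3.1), its Hilbert–Schmidt distance to $\Pi$ tends to $0$. So the entrywise negative part of $\Pi$ tends to $0$ in this norm.

Let $\nu$ be a limit point of the measures $\sum_va^{-1}|y_v|^2\delta_{y_v/|y_v|}$ on the unit sphere. Then $\int xx^{\mathsf T}\nu(dx)=I$, and $x\cdot x'\ge0$ for all $x,x'\in\operatorname{supp}\nu$. The cone generated by the support is therefore closed and contains no line. It is generated by its extreme rays, each of which meets the support.

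Let $x\in\operatorname{supp}\nu$ lie on an extreme ray. Since $x=\int(x\cdot x')x'\,\nu(dx')$, every $x'$ in the support with $x\cdot x'>0$ equals $x$. Every point of the support has positive inner product with some such $x$. Hence the support is an orthonormal basis. Rotate it to the standard basis. Then $\sum_v|y_v^-|^2/a\to\int|x^-|^2\nu(dx)=0$. ∎

**Lemma 3.2.** *Under A.1–A.3, we have $y_v^-=o(r_v)$, the triple $(A,\beta,c)$ is admissible, and*
$$\lim_{J\to\infty}\limsup_n\sum_{v>J}r_v|y_v^iy_v^k|=0\qquad(i\ne k).\tag{3.3}$$

*Proof.* We have $yQ=\kappa y\ge-\kappa y^-$, so (3.1) gives $y_v^-=o(r_v)$. With Fatou's lemma, this gives $c_j\ge0$, $\beta\ge0$ and $\sum|c_j|^3<\infty$.

Let $\mathcal E(f)=\langle f,(I-\kappa)f\rangle$. Then $\mathcal E(y\mathbf t)=-\mathbf t\cdot A^n\mathbf t$, and $\mathcal E(|f|)\le\mathcal E(f)$ because $\kappa\ge0$. Fix $i\neq k$ and $J$, and take $f=(y^i-y^k)\mathbf 1_{\{v>J\}}$. Expanding and using (3.1)–(3.2),
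$$\mathcal E(f)=-A_{ii}-A_{kk}+2A_{ik}+\sum_{j\le J}(c_j^i-c_j^k)^2+o(1).$$

Orthogonality and the bound on the negative parts give $\|y^i\wedge y^k\|^2=o(a)$. Hence $\Pi|f|=y\mathbf t'$ with $\mathbf t'\to e_i+e_k$. With $g=|f|^\perp$,
$$\mathcal E(|f|)=-A_{ii}-A_{kk}-2A_{ik}+\mathcal E(g)+o(1).$$
Here $g(j)\to-(c_j^i+c_j^k)$ for $j\le J$, and $g(v)=-2(y^i_v\wedge y_v^k)+o(r_v)$ for $v>J$.

For any $b$ we have $\mathcal E(g)\ge2\langle b,g\rangle-\langle b^\perp,(I-\kappa)^{-1}b^\perp\rangle$. Since $(I-\kappa)^{-1}=I+\kappa+\kappa(I-\kappa)^{-1}\kappa$, the last inner product is at most
$$\|b\|^2+\|b\|\|\kappa b\|+(a/\omega)\|\kappa b\|^2.$$
Fix $\rho\ge0$. Take $b=g$ on $\{1,\dots,J\}$ and $b_v=-\rho r_v^2$ elsewhere. Then $\|\kappa b\|=O(a^{-1/2})$ by (3.1). Combining these estimates,
$$4A_{ik}\ge4\sum_{j\le J}c_j^ic_j^k+4\rho\limsup_n\sum_{v>J}r_v^2(y_v^i\wedge y_v^k)-C\rho^2J^{-1/3}.$$
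The choice $\rho=0$ proves admissibility. The choice $\rho=J^{1/6}$ proves (3.3), since $|y_v^iy_v^k|\le2r_v(y_v^i\wedge y_v^k)+o(r_v^2)$. ∎

### 3.2. Proof of Theorem 2.5

**The dichotomy.** If $a(1-\lambda_1)\to\infty$, counting paths gives $\mathbb E\sum_{\mathcal C}w(\mathcal C)^2\le\|w\|^2/(1-\lambda_1)\to0$. Otherwise Lemmas 3.1 and 3.2 apply.

**A.5 implies A.4.** Suppose that $\beta_i=0$ and $\sum_j(c_j^i)^2<\infty$. By admissibility, $\sum_jc_j^i|c_j|<\infty$. Fix $M>0$, and set
$$\tilde q_0=1\wedge M(y^i)^+,\qquad\tilde q_{k+1}=1-e^{-\kappa\tilde q_k},\qquad t_k=\langle y,\tilde q_k\rangle/a.$$
Then $t^i_0\to M$, and $\tilde q_k\le q_k\wedge M\kappa^k(y^i)^+$. For $k\le a$ it follows that $|t_k|\le CM$ and $(\kappa\tilde q_k)_v\le CM|y_v|+o(r_v)$, with $C$ independent of $M$. With $\phi(x)=e^{-x}-1+x\le x\wedge x^2$,
$$a(t^i_{k+1}-t_k^i)=(A^nt_k)_i-\sum_vy_v^i\,\phi\big((\kappa\tilde q_k)_v\big).$$
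The terms with $v\le J$ sum to at most $CM+o(1)$, uniformly in $J$. The others sum to at most $CM^2\sum_{v>J}|y_v^i|r_v^2$. By Hölder's inequality and $\beta_i=0$, this vanishes as $n\to\infty$ and then $J\to\infty$.

So there is $\varepsilon>0$, independent of $M$, with $t^i_{\lceil\varepsilon a\rceil}\ge M/2$ for large $n$. But A.5 gives $t^i_{\lceil\varepsilon a\rceil}\le2KC_\varepsilon$, a contradiction for large $M$.

**Every admissible triple arises.** Order the $c_j$ by decreasing norm. Take $J=\lfloor\sqrt a\rfloor$ vertices with vector weights $z_j=c_j$. For each $i$, add $N_i$ vertices of weight $\zeta_ie_i$, chosen so that
$$N_i\zeta_i^2+\sum_{j\le J}(c_j^i)^2=a,\qquad N_i\zeta_i^3\to\beta_i.$$
Then $\sum_vz_vz_v^{\mathsf T}=aI+\Sigma$, where $\Sigma$ is the off-diagonal part of $\sum_{j\le J}c_jc_j^{\mathsf T}$. Put
$$\kappa_{uv}=a^{-1}z_u\cdot\big(I+(A-\Sigma)/a\big)z_v.\tag{3.4}$$
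For large $a$ this is nonnegative, by admissibility, and it has rank $d$. Assumptions A.1–A.3 hold with $r_v=2|z_v|$, $y=z(I+\Sigma/a)^{-1/2}$ and $A^n=A+O(1/a)$. ∎

## 4. Path Properties of the Limiting Field

Let $X^J$ be the field (2.1) with the sum restricted to $j\le J$.

**Lemma 4.1.** *The fields $X^J$ converge in probability, uniformly on compact sets.*

*Proof.* Fix $i$ and $R$, and put $b_j=R\sum_{k\ne i}c_j^k$. For $z\in[0,R]$ set
$$F_b(z)=\sum_{J<j\le J'}c_j^i\big(\mathbf 1_{\{\xi_j\le c_j^iz+b_j\}}-c_j^iz-b_j\big),$$
and define $F_0$ in the same way with $b=0$. On $[0,R]^d$, the difference $X_i^{J'}(\mathbf t)-X_i^J(\mathbf t)$ lies between $F_0(t_i)-\sum_{j>J}c_j^ib_j$ and $F_b(t_i)+\sum_{j>J}c_j^ib_j$. The sum tends to $0$ by admissibility.

Each of $F_0$ and $F_b$ is a martingale minus an increasing process. At time $R$, the second moment of the former and the mean of the latter are $O(\sum_{j>J}|c_j|^3)$. Doob's inequality concludes the proof. ∎

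In particular, almost surely $X(\mathbf t')\to X(\mathbf t)$ whenever $\mathbf t'\downarrow\mathbf t$. The infimum defining $T$ may therefore be taken over rational points with positive coordinates.

**Lemma 4.2.** *As $s\downarrow0$, $T(s)/s\to0$ in probability.*

*Proof.* Let $Y_i(z)=X_i(ze_i)$. Drop the parabolic term, and replace each indicator by a Poisson process with first point $\xi_j$. This bounds $Y_i$ from above by a spectrally positive Lévy process of infinite variation.

The first passage subordinator of such a process has no drift [Ber96, Chapter VII]. So the first time $t_i$ at which $Y_i\le-2s$ satisfies $t_i/s\to0$ in probability.

Fix $\varepsilon>0$. On the event that all $t_k\le\varepsilon s$, the point $\mathbf t=(t_1,\dots,t_d)$ satisfies
$$X_i(\mathbf t)\le-2s+\varepsilon s\sum_{k\ne i}A_{ik}+\sum_jc_j^i\,\mathbf 1\Big\{c_j^it_i<\xi_j\le c_j^it_i+\varepsilon s\sum_{k\ne i}c_j^k\Big\}.$$
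By lack of memory at the stopping time $t_i$, the last sum has mean at most $\varepsilon s\sum_{k\ne i}A_{ik}$. Hence, with probability $1-O(\varepsilon)-o(1)$, we have $\mathbf t\in\mathcal U(s)$ and $T(s)\le\varepsilon s\mathbf 1$. ∎

## 5. Convergence of Subcritical Clusters

In this section we assume A.1–A.4 and also $\|\kappa\|\le1-1/a$. The components $B$ are called *clusters*, and $x_B=\mu_n(B)$.

**Proposition 5.1.**

1. *The process $T$ is finite and is the sum of its jumps, which are square-summable. The family $(x_B)$ converges in distribution to these jumps, in $\ell^2$ up to reordering.*
2. *If $m$ is a mass function with $\langle y,m\rangle\to\theta$, then $\sum_B|m(B)-\theta\cdot x_B|^2\to0$ in probability.*
3. *$\sum_{B\ne B'}|a^{-1}\langle\mathbf 1_B,\kappa\mathbf 1_{B'}\rangle-x_B\cdot x_{B'}|^2\to0$ in probability.*

### 5.1. The two-point function

Let $\tau(u,v)$ be the probability that $u$ and $v$ are connected, so that $\mathbb E\sum_Bg(B)^2=\langle g,\tau g\rangle$. Counting paths gives $\tau\le(I-\kappa)^{-1}$ entrywise. Moreover $\kappa^\ell(u,v)\le\|\kappa\|^{\ell-2}r_ur_v/a$ for $\ell\ge2$. Hence
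$$\|\tau\|\le a,\qquad\tau\le I+\kappa+rr^{\mathsf T},\qquad\kappa\tau\le\kappa+rr^{\mathsf T}.\tag{5.1}$$

**Lemma 5.2.** *The matrix $\Delta=I+\kappa\tau-\tau$ is nonnegative and satisfies $\sum_ur_u\Delta(u,v)\le Cr_v$. Moreover $\|(I-\Pi)\kappa\tau\|_{\rm HS}=O(a/\omega)$.*

*Proof.* Let $u\ne v$, and let $Z$ be the sum of $\kappa_{uv'}$ over the cluster of $v$ in $G_n-u$. Then $\tau(u,v)=\mathbb E(1-e^{-Z})$. The BK inequality and the tree-graph inequality [AN84] give
$$0\le(\kappa\tau)(u,v)-\mathbb EZ\le\tau(v,u)(\kappa\tau)(u,u),\qquad\mathbb EZ^2\le\sum_{v'}\tau(v,v')(\kappa\tau)(u,v')^2.$$
So $\Delta(u,v)$ lies between $0$ and the sum of the two upper bounds. This also holds for $u=v$.

By (5.1) and (3.1),
$$r_u(\kappa\tau)(u,u)\le Cr_u^2,\qquad\sum_ur_u(\kappa\tau)(u,v')^2\le Cr_{v'}^2,\qquad\sum_{v'}\tau(v,v')r_{v'}^2\le Cr_v.$$
This proves the bound on $\Delta$. By (3.1), column $v$ of $\kappa\Delta$ then has norm at most $Cr_v/\sqrt a$, so $\|\kappa\Delta\|_{\rm HS}\le C$. Since $(I-\kappa)\kappa\tau=\kappa-\kappa\Delta$, the last claim follows from (3.2). ∎

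*Proof of Proposition 5.1(2) and (3).* Let $\tilde x_B=y(B)/a$. By (5.1), $\mathbb E\sum|\tilde x_B|^2\le d$ and $\mathbb E\sum|x_B-\tilde x_B|^2\to0$. We may therefore replace $x_B$ by $\tilde x_B$.

We have $m(B)=\langle y,m\rangle\cdot\tilde x_B+m^\perp(B)$ and $|m^\perp|\le Cr/a$. Writing $\tau=I+\kappa\tau-\Delta$, Lemma 5.2 gives $\langle m^\perp,\tau m^\perp\rangle=O(1/a+1/\omega)$. This proves (2).

Next, with $g_B=(\kappa\mathbf 1_B)^\perp/a$,
$$a^{-1}\langle\mathbf 1_B,\kappa\mathbf 1_{B'}\rangle=\tilde x_B\cdot Q\tilde x_{B'}+g_B(B').$$
Given that $B$ is a cluster, the other clusters are those of the graph on $V\setminus B$, whose two-point function is at most $\tau$. Thus
$$\mathbb E\sum_{B\ne B'}g_B(B')^2\le a\,\mathbb E\sum_B\|g_B\|^2=a^{-1}\operatorname{tr}\big((I-\Pi)\kappa\tau\kappa\big)=O(1/\omega).$$
This proves (3). ∎

### 5.2. Exploration by thresholds

Put $h=\sum_i(y^i)^+/a$. Then $h\le Cr/a$, $\langle y,h\rangle\to\mathbf 1$ and $h(B)=|x_B|_1$. With independent standard exponential variables $E_B$, define
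$$T_n(s)=\sum_Bx_B\mathbf 1_{\{E_B\le s|x_B|_1\}}.$$
If each vertex $v$ becomes a seed at rate $h_v$, this is the mass of the clusters that contain a seed at time $s$.

We use Sellke's construction [Sel83]. Give the vertices independent standard exponential clocks $\xi_v$. Let $D_s$ be the smallest set $D$ satisfying $D=\{v:\xi_v\le sh_v+(\kappa\mathbf 1_D)_v\}$.

Then $(\mu_n(D_s))_s$ has the law of $T_n$. Indeed, in either model we can raise $s$ until a vertex is found, examine the found vertices one at a time, and then resume raising $s$. In both, each remaining vertex $v$ is independently found at rate $h_v$ while $s$ rises, and with probability $1-e^{-\kappa_{uv}}$ when $u$ is examined. From now on, $T_n(s)=\mu_n(D_s)$.

Fix $s>0$. Define thresholds $\Lambda_t\in\mathbb R_+^V$ by $\Lambda_0=0$ and
$$\dot\Lambda_t=p_t:=sh+\kappa N_t-\Lambda_t,\qquad N_t(v)=\mathbf 1_{\{\xi_v\le\Lambda_t(v)\}}.$$
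The vector $p$ decays exponentially between upward jumps, so $\Lambda$ increases. Almost surely $N_\infty=\mathbf 1_{D_s}$ and $p_\infty=0$. Put
$$M_t=N_t-\Lambda_t\wedge\xi,\qquad H_t=(\Lambda_t-\xi)^+,\qquad S_t=\langle y,\Lambda_t\rangle/a.$$

By lack of memory, $\langle g,M_t\rangle$ is a martingale with jumps at most $\max|g_v|$ and predictable bracket $\sum_vg_v^2(\Lambda_t(v)\wedge\xi_v)$. The same holds for any thresholds that rise continuously using only the information revealed so far. We also use Freedman's inequality [Fre75, DZ01]: for a martingale $U$ started at $0$ with jumps at most $\eta$,
$$\mathbb P\big(\sup|U|\ge\varepsilon,\ \langle U\rangle_\infty\le b\big)\le2\exp\Big(-\frac{\varepsilon^2}{2b+2\eta\varepsilon/3}\Big).\tag{5.2}$$
Below, $O_P$ and $o_P$ are uniform in $t\in[0,\infty]$.

**Lemma 5.3.** *We have $\mathbb E\Lambda_\infty\le Cr$, $\langle r,H_\infty\rangle=O_P(1)$ and $S_t=O_P(1)$. For each $i$, $\sup_{t\le t'}(S^i_t-S^i_{t'})=o_P(1)$. Finally,*
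$$|\Lambda_t(v)-y_v^+\cdot S_t^+|\le\varepsilon_nr_v+e_t(v),\qquad\text{where }\varepsilon_n+\|e_t\|=o_P(1).\tag{5.3}$$

*Proof.* Since $\mathbb EN_\infty\le\mathbb E\Lambda_\infty$, we have $\mathbb E\Lambda_\infty\le s(I-\kappa)^{-1}h\le Cr$. So $\langle r,\Lambda_\infty\rangle/a=O_P(1)$. With $|y_v|\le2r_v$ and $y_v^-=o(r_v)$, this proves both claims about $S$.

Since $N-\Lambda=M-H$,
$$(I-\kappa)\Lambda_t=f_t:=sh-p_t+\kappa M_t-\kappa H_t.$$
We show that each of the four terms has norm $O_P(a^{-1/2})$. This is clear for $sh$. For $\kappa M$ it follows from Doob's inequality, because $\sum_v\|\kappa_v\|^2\mathbb E\Lambda_\infty(v)\le C/a$.

Next, $dp=-p\,dt+\kappa\,dN$, and $N(v)$ jumps at rate at most $p(v)$. So the drift of $\|p\|^2$ is at most
$$2\langle p,(\kappa-I)p\rangle+\sum_v\|\kappa_v\|^2p(v)\le\sum_v\|\kappa_v\|^2p(v).$$
The time integral of the right side has mean at most $C/a$. Optional stopping gives $\|p_t\|^2=O_P(1/a)$.

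Put $f'=sh+\kappa M_\infty$. Then $(I-\kappa)\Lambda_\infty\le f'$, and $(I-\kappa)^{-1}$ is nonnegative. Hence
$$\Lambda_\infty\le f'+\kappa(I-\kappa)^{-1}f'\le|f'|+O_P(1)\,r.$$
Now $H_\infty\le\Lambda_\infty N_\infty$ and $\sum r_v^2N_\infty(v)=O_P(1)$. Cauchy–Schwarz gives $\langle r,H_\infty\rangle=O_P(1)$, and (3.1) then bounds $\kappa H_t$.

It follows from (3.2) that $\|\Lambda_t^\perp\|=O_P(\sqrt a/\omega)$. Since $\Lambda_t-yS_t=\Lambda_t^\perp=\kappa\Lambda_t^\perp+f_t^\perp$, (3.1) gives (5.3) with $y_v\cdot S_t$ in place of $y_v^+\cdot S_t^+$. Taking positive parts costs $o_P(1)r_v$. ∎

### 5.3. Identifying the field

Choose $J=J_n\to\infty$ so slowly that, with probability tending to $1$,
$$|y_j-c_j|\le J^{-4},\qquad\sup_t|\Lambda_t(j)-c_j\cdot S_t^+|\le J^{-4}\qquad(j\le J).\tag{5.4}$$
One choice serves any finite set of values of $s$. Write $\sum'$ for sums over $v>J$. By A.3, (3.1) and (3.3),
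$$\textstyle\sum'(y_v^i)^3\to\beta_i,\qquad\sum'r_v|y_v^iy_v^k|\to0\ \ (i\ne k),\qquad\max_{v>J}r_v\to0.\tag{5.5}$$
For a vector $\Lambda$ of thresholds, define
$$\textstyle U^i(\Lambda)=\sum'y_v^i\big(\mathbf 1_{\{\xi_v\le\Lambda(v)\}}-\Lambda(v)\wedge\xi_v\big),\qquad W_i^n(z)=U^i\big(z(y^i)^+\big).$$

Each $W_i^n$ is a martingale with vanishing jumps whose bracket tends to $\beta_iz$. By (5.5), the covariances between different $i$ vanish. The martingale and Lindeberg central limit theorems show that $(W_i^n)_i$ converges to $(\sqrt{\beta_i}W_i)_i$. These processes are independent of the first $J$ clocks. We may therefore work on a probability space where the convergence is almost sure and locally uniform, and where the first $J$ clocks are those in (2.1).

**Lemma 5.4.** *With $\mathbf t=S_t^+$,*
$$a\dot S_t^i=s+(A\mathbf t)_i+\sqrt{\beta_i}W_i(t_i)-\tfrac12\beta_it_i^2+\sum_{j\le J}c_j^i\big(N_t(j)-c_j\cdot\mathbf t\big)+o_P(1).$$

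*Proof.* By (3.2),
$$a\dot S_t=s\langle y,h\rangle+A^nS_t+Q\langle y,N_t-\Lambda_t\rangle.$$
The last inner product equals $\langle y,M_t-H_t\rangle=O_P(1)$, so $Q$ may be dropped. By (5.4), the vertices $j\le J$ give the stated sum. It remains to prove
$$\textstyle\sum'y_v^iH_t(v)=\frac12\beta_it_i^2+o_P(1),\qquad U^i(\Lambda_t)=W_i^n(t_i)+o_P(1).\tag{5.6}$$
It suffices to work on the event $\sup_t|S_t|\le R$, for fixed $R$.

*The first estimate.* Let $\chi_v$ be the indicator of $\xi_v\le\Lambda_\infty(v)\vee2Rr_v$. Then $\sum r_v^2\chi_v=O_P(1)$. Set $\Phi(\mathbf t)=\sum'y_v^i(y_v^+\cdot\mathbf t-\xi_v)^+$. By (5.3) and Cauchy–Schwarz,
$$\textstyle\big|\sum'y_v^iH_t(v)-\Phi(S_t^+)\big|\le2\sum_v r_v\big(\varepsilon_nr_v+e_t(v)\big)\chi_v=o_P(1).$$
For fixed $\mathbf t$, (5.5) shows that $\Phi(\mathbf t)$ has mean $\frac12\beta_it_i^2+o(1)$ and variance $O(\sum'r_v^5)=o(1)$. On $|\mathbf t|\le R$ its Lipschitz constant is $O_P(1)$. So the convergence is uniform.

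*The second estimate.* By (5.3) and (5.5),
$$\textstyle\sum'(y_v^i)^2\,\big|\Lambda_t(v)-t_i(y_v^i)^+\big|=o_P(1).\tag{5.7}$$
Fix $z\ge0$. Let $\sigma=\sigma(z)\in[0,\infty]$ be the first time at which $S^i=z$, and put $\bar\Lambda=\Lambda_\sigma\vee z(y^i)^+$. We reach $\bar\Lambda$ in two ways.

First reveal the clocks up to $z(y^i)^+$, and then use the thresholds $\Lambda_{t\wedge\sigma}\vee z(y^i)^+$. By (5.7), the bracket added in the second stage is $o_P(1)$. So (5.2) gives $U^i(\bar\Lambda)=W_i^n(z)+o_P(1)$.

Alternatively, on $\{\sigma<\infty\}$, run the exploration until $\sigma$ and then raise the thresholds to $\bar\Lambda$. The added bracket is again $o_P(1)$. Therefore
$$U^i(\Lambda_{\sigma(z)})=W_i^n(z)+o_P(1)\quad\text{on }\{\sigma(z)<\infty\}.$$

Apply this at $z=k\delta$ for $0\le k\le R/\delta$. Between $\sigma(k\delta)$ and $\sigma((k+1)\delta)$, the bracket of $U^i(\Lambda_t)$ grows by at most $\beta_i\delta+o_P(1)$. By (5.2), the probability that it moves by more than $\varepsilon$ during one of these intervals has upper limit at most
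$$2(R/\delta+1)\exp\big(-\varepsilon^2/(2(\beta_i+1)\delta)\big),$$
which vanishes as $\delta\downarrow0$. During such an interval, $S^i$ stays within $\delta+o_P(1)$ of $k\delta$ by Lemma 5.3. Since $W_i$ is continuous, (5.6) follows. ∎

**Lemma 5.5.** *The process $T$ is finite. If $T(s-)=T(s)$ almost surely, then $T_n(s)\to T(s)$ in probability.*

*Proof.* We have $T_n(s)=S_\infty+o_P(1)$, so it suffices to bound $S_\infty$.

*Lower bound.* Put $\mathbf t=(1-J^{-2})S_\infty^+$. With probability tending to $1$, all $\xi_j$ with $j\le J$ exceed $J^{-2}$. On this event, (5.4) shows that $\xi_j\le c_j\cdot\mathbf t$ implies $N_\infty(j)=1$. Since $\dot S_\infty=0$, Lemma 5.4 gives $X^J(\mathbf t)\le-s\mathbf 1+o_P(1)$.

By Lemma 4.1, for each $\varepsilon\in(0,s)$ we have $\mathbf t\in\mathcal U(s-\varepsilon)$ with probability tending to $1$. Thus $T(s-\varepsilon)\le S_\infty^+$ with probability tending to $1$. As $s$ is arbitrary, $T$ is finite.

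*Upper bound.* Fix a rational point $\mathbf t^*$ with positive coordinates. Suppose that $\mathbf t^*\in\mathcal U(s)$ and $S_\infty\not\le\mathbf t^*$. Consider the first time $t$ at which $S_t^i=t_i^*$ for some $i$. The left derivative of $S^i$ at $t$ is nonnegative, and $S_t^+\le\mathbf t^*$.

By (5.4), with probability tending to $1$, $N_t(j)\le\mathbf 1_{\{\xi_j\le c_j\cdot\mathbf t^*\}}$ for all $j\le J$. The matrix $A-\sum_{j\le J}c_jc_j^{\mathsf T}$ is nonnegative off the diagonal. So Lemma 5.4 gives
$$0\le s+X_i(\mathbf t^*)+o_P(1).$$
But $s+X_i(\mathbf t^*)<0$, so the event we supposed has probability tending to $0$. Taking the infimum over $\mathbf t^*$ gives $(S_\infty-T(s))^+=o_P(1)$. ∎

*Proof of Proposition 5.1(1).* Rank the $x_B$ by decreasing $|x_B|_1$. The vectors $\Sigma_n=\sum_Bx_B|x_B|_1$ are tight. Along a subsequence, the ranked sequence and $\Sigma_n$ converge jointly in law, in the product topology, to some $(x_k)$ and $\Sigma$. Put $\delta=\Sigma-\sum_kx_k|x_k|_1\in\mathbb R_+^d$.

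The $k$-th ranked cluster has $|x_B|_1^2\le|\Sigma_n|_1/k$. Computing the conditional mean and variance of the terms beyond it shows that the finite-dimensional distributions of $T_n$ converge to those of
$$\tilde T(s)=s\delta+\sum_kx_k\mathbf 1_{\{E_k\le s|x_k|_1\}}.$$
Lemma 5.5 applies to all but countably many $s$, and both processes are right-continuous. So $\tilde T$ and $T$ have the same law.

Lemma 4.2 forces $\delta=0$. The convergence therefore holds in $\ell^2$. The jump times of $\tilde T$ are distinct, so its jumps are exactly the nonzero $x_k$. ∎

## 6. Convergence of the Graphs to the Multitype Continuum Random Graph

We now assume A.1–A.4 only. Passing to subsequences, we may assume that $\langle y,w\rangle$ converges. We carry the measures $(\mu_n,w,m)$ throughout. All are bounded by a multiple of $w$.

Fix $L\ge K+1$, and colour each edge red with probability $L/a$, and blue otherwise. The blue graph has intensity $(1-L/a)\kappa$. It satisfies the assumptions of Section 5, with parameters $(A-LI,\beta,c)$.

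Write $\operatorname{dist}$ for the graph distance, and $\operatorname{dist}_L(u,v)$ for the least number of red edges on a path from $u$ to $v$. Let $\mathscr G_n^L$ be the ensemble of components of $G_n$ with the pseudo-distance $\operatorname{dist}_L/L$.

### 6.1. The graph of blue clusters

**Lemma 6.1.** *Let $b^n\to b^\infty$ in $\ell^2(\mathbb N^2)$ be symmetric and nonnegative, and let $w^n\to w^\infty$ in $\ell^2$ be nonnegative. Consider the Poisson multigraph on $\mathbb N$ with intensities $b^n$ and no loops. Let $\mathcal R_J$ be the sum of $w^n_kw^n_l$ over the pairs $(k,l)$ joined by a self-avoiding path, possibly trivial, that visits an index greater than $J$. Let $\mathcal Z_J$ be the number of cycles visiting such an index, counting double edges as cycles. Then*
$$\lim_{J\to\infty}\sup_{n\le\infty}\mathbb E[\mathcal R_J+\mathcal Z_J]=0.$$

*Proof.* Choose $J_0$ so that every $b^n$, restricted to indices greater than $J_0$, has Hilbert–Schmidt norm at most $1/2$. Multiply the first $J_0$ rows and columns by a small $\eta>0$, to obtain matrices $\tilde b^n$ of norm at most $3/4$.

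Along a self-avoiding path or a cycle, the product of the $b^n$ is at most $\eta^{-2J_0}$ times the product of the $\tilde b^n$. Therefore
$$\mathbb E\mathcal R_J\le\eta^{-2J_0}\sum_{k>J}\big((I-\tilde b^n)^{-1}w^n\big)_k^2,\qquad\mathbb E\mathcal Z_J\le4\eta^{-2J_0}\sum_{k>J}\|\tilde b^n_k\|^2.$$
Both are tails of convergent sequences in $\ell^2$, so they vanish uniformly. ∎

Given the blue graph, the red edges between clusters $B\neq B'$ are Poisson with mean $(L/a)\langle\mathbf 1_B,\kappa\mathbf 1_{B'}\rangle$. By Proposition 5.1 and Skorohod's theorem, we may number the clusters so that their masses converge almost surely in $\ell^2$, and these means converge in $\ell^2$ to $(Lx_k\cdot x_l)_{k\ne l}$. Couple the red edges so that, on any fixed finite set of indices, they agree with the limiting ones with probability tending to $1$.

Fix $J_1$, and consider the indices $k\le J_1$ with $x_k\neq0$. By Lemma 6.1, for large $J$ the self-avoiding paths between them use only indices up to $J$, with probability close to $1$. So their connections and distances agree with those in the limit with probability tending to $1$. The clusters beyond $J_1$ contribute little:
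$$\sum_{\mathcal C}w\big(\mathcal C\setminus(B_1\cup\dots\cup B_{J_1})\big)^2\le\mathcal R_{J_1}.\tag{6.1}$$
Letting $J_1\to\infty$, we see that $\mathscr G^L$ is an ensemble and that
$$\mathscr G_n^L\Longrightarrow\mathscr G^L\quad\text{for }\mathsf D,\tag{6.2}$$
with $m$ converging to $\theta\cdot\mu$. In particular, $\sum_{\mathcal C}w(\mathcal C)^2$ is tight.

### 6.2. Red edges measure distance

For a set $\mathcal P$ of connected pairs of vertices, write $[\mathcal P]=\sum_{(u,v)\in\mathcal P}w_uw_v$. The expected number of self-avoiding paths with $\ell$ edges, each weighted by the product of $w$ at its ends, is at most
$$\langle w,\kappa^\ell w\rangle\le(K/a)\,e^{K\ell/a}.\tag{6.3}$$

**Lemma 6.2.** *For every $\varepsilon>0$,*
$$\lim_{R\to\infty}\limsup_n\mathbb P\big([\operatorname{dist}>Ra]>\varepsilon\big)=0,$$
$$\lim_{L\to\infty}\limsup_n\mathbb P\Big(\Big[\Big|\frac{\operatorname{dist}}a-\frac{\operatorname{dist}_L}L\Big|>\varepsilon\Big]>\varepsilon\Big)=0.$$

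*Proof.* Fix $\eta\in(0,1)$. Call a self-avoiding path *pale* if it has $\ell\ge\eta a$ edges and fewer than $(1-\eta)L\ell/a$ of them are red. By (6.3) and Chernoff's bound, the pairs joined by a pale path have expected weight at most
$$\sum_{\ell\ge\eta a}(K/a)\exp\big((K-\eta^2L/2)\ell/a\big).$$
This tends to $0$ as $L\to\infty$, uniformly in $n$. For every other connected pair, a self-avoiding path attaining $\operatorname{dist}_L$ shows that
$$\operatorname{dist}_L/L\ge(1-\eta)\operatorname{dist}/a-\eta.\tag{6.4}$$
Take $\eta=1/2$ and a large fixed $L$. Since $[\operatorname{dist}_L\ge J]\le\mathcal R_J$, the first claim follows from Lemma 6.1.

For the second claim we may now restrict to pairs with $\operatorname{dist}\le Ra$. Taking $\eta$ small in (6.4) gives one direction. For the other, condition on $G_n$ and fix a geodesic for each pair. Its number of red edges is binomial, so Chebyshev's inequality gives
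$$\mathbb P\big(\operatorname{dist}_L/L>\operatorname{dist}/a+\varepsilon\mid G_n\big)\le R/(L\varepsilon^2).$$
By (6.3), $\mathbb E[\operatorname{dist}\le Ra]$ is bounded in $n$. This proves the claim. ∎

**Lemma 6.3.** *For $\delta,\gamma>0$ there is a $d_{\rm GP}$-compact set that, for each $n$, contains all the rescaled components with $w(\mathcal C)\ge\delta$ with probability at least $1-\gamma$.*

*Proof.* We verify F.2. Fix $\varepsilon>0$. Let $\mathcal P$ consist of the connected pairs $(u,v)$ that are at distance greater than $Ra$, or are joined by a self-avoiding path made of at least $\varepsilon a$ blue edges followed by at most $Ra$ further edges.

By (6.3), pairs of the second kind have expected weight at most
$$\sum_{\ell\ge0}(K/a)\exp\big(K\ell/a-L\max(\varepsilon,\ell/a-R)\big).$$
For fixed $R$, this tends to $0$ as $L\to\infty$. Choosing $R$ by Lemma 6.2 and then $L$, we have $[\mathcal P]\le\varepsilon\delta$ with probability close to $1$. Each component with $w(\mathcal C)\ge\delta$ then contains a vertex $v$ for which $\{u:(u,v)\in\mathcal P\}$ has $w$-mass at most $\varepsilon$.

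In each blue cluster $B\subset\mathcal C$, choose a vertex $z_B$ closest to $v$. Let $u\in B$ with $(u,v)\notin\mathcal P$. Follow a blue self-avoiding path from $u$ to $z_B$, and then a geodesic to $v$. The geodesic meets $B$ only at $z_B$, so the whole path is self-avoiding. Its second part has at most $\operatorname{dist}(u,v)\le Ra$ edges. Hence $\operatorname{dist}(u,z_B)<\varepsilon a$.

By (6.1), for large $J$ the first $J$ clusters carry all but $\varepsilon$ of the mass of each component, with probability close to $1$. So at most $J$ balls of radius $\varepsilon a$, centred within $Ra$ of $v$, cover $\mathcal C$ up to $w$-mass $2\varepsilon$. Apply this along a sequence $\varepsilon\downarrow0$ with summable failure probabilities. ∎

### 6.3. Proof of Theorem 2.4: the Gromov–Prohorov limit

Let $\mathcal K$ be a compact set of non-null measured spaces, and let $\varepsilon>0$. There is $\eta>0$ with the following property. If the metric of a member of $\mathcal K$ is replaced by a pseudo-metric that differs from it by at most $\eta$, outside a set of pairs of mass $\eta$, then the space moves by at most $\varepsilon$ in $d_{\rm GP}$. Indeed, along a sequence of counterexamples we could assume that the original spaces converge. By F.1, the modified spaces would have the same limit.

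The ensembles $\mathscr G_n$ and $\mathscr G_n^L$ have the same masses, and spaces of small mass are close to the null space. Lemmas 6.2 and 6.3 therefore give
$$\lim_{L\to\infty}\limsup_n\mathbb P\big(\mathsf D(\mathscr G_n,\mathscr G_n^L)>\varepsilon\big)=0.$$
Together with (6.2), this shows that the laws of $\mathscr G^L$ are Cauchy in the Prohorov metric as $L\to\infty$, and that $\mathscr G_n$ converges to their limit.

The limit depends only on $(A,\beta,c)$, and its extra coordinate is $\theta\cdot\mu$ because this is so for every $L$. By Theorem 2.5, this also justifies Definition 2.3 for every admissible triple of infinite variation. ∎

### 6.4. Proof of Theorem 2.4: the GHP limit

Assume A.5. In any induced subgraph of $G_n$, the probability that a self-avoiding path with $k$ edges starts at $u$ is at most $q_k(u)$. This follows by induction on $k$: condition on the graph without $u$ and apply Jensen's inequality.

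Fix $\varepsilon\in(0,1)$ and put $k=\lceil\varepsilon a\rceil$. Grow the breadth-first tree from a root $v$. Given the tree up to some generation, a subset $F$ of that generation has descendants $k$ generations later with probability at most $C_\varepsilon r(F)$.

Call $u$ *$(k',\delta)$-thin* if it has descendants $2k+k'$ generations later, while its descendants in relative generations $k,\dots,k+k'-1$ have $w$-mass less than $\delta$. Such a vertex has descendants $k$ generations later, and in one of the listed generations its descendants have $r$-weight at most $a\delta/k'$. Stop at the first such generation and use the survival bound again. Given the tree up to the generation of $u$, we obtain
$$\mathbb P(u\text{ is }(k',\delta)\text{-thin})\le C_\varepsilon^2\,r_u\,a\delta/k'.\tag{6.5}$$

Choose $M$ so that all components have $w$-mass less than $M$ with probability close to $1$. Apply (6.5) to the root, with $k'=\lceil Ra\rceil$ and $\delta=M$. The roots whose tree has height at least $(R+3)a$ and mass less than $M$ then have expected $w$-mass at most $KC_\varepsilon^2M/R$. Take $R$ large.

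Next, the $r$-weight of generation $j$, summed over roots with weights $w_v$, has mean at most $\langle w,\kappa^jr\rangle\le Ke^{Kj/a}$. By (6.5), the roots whose tree has a $(k,\delta)$-thin vertex in some generation $j\in\{0,k,2k,\dots\}$ with $j\le(R+3)a$ have expected $w$-mass at most $C_{\varepsilon,R}\,\delta$. Take $\delta$ small.

Given $\delta_0>0$, with probability close to $1$ every component of $w$-mass at least $\delta_0$ thus has a root of neither kind. Let $x$ be any vertex of such a component.

- If $x$ is in generation $3k$ or later, it has an ancestor between $3k$ and $4k$ generations back whose generation is a multiple of $k$. That ancestor is not thin, so the ball of radius $6k$ about $x$ has mass at least $\delta$.
- If $x$ is in an earlier generation and the tree reaches generation $3k$, the same holds because the root is not thin.
- Otherwise this ball is the whole component.

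So every ball of radius $6k$ has mass at least $\delta\wedge\delta_0$. Apply this along a sequence $\varepsilon\downarrow0$ with summable failure probabilities. In a coupling where $\mathsf D\to0$ almost surely, F.3 shows that each non-null limiting space is compact and is the $d_{\rm GHP}$-limit in probability of its partners. ∎

### 6.5. Proof of Theorem 2.6

Use the graphs (3.4). Now $\Sigma=0$, $y=z$, and each vertex of nonzero weight has one type. The edges within type $i$ form independent rank-one graphs with parameters $(A_{ii},\beta_i,c^i)$. The edges between types $i\ne k$ are Poisson with intensity $A_{ik}\,\mu_n^i\otimes\mu_n^k$.

By Theorem 2.4 with $d=1$, we may assume that the single-type ensembles converge almost surely. Number all their spaces in one sequence. The edges between types induce a multigraph on the indices, and Lemma 6.1 applies to it.

A geodesic of $G_n$ projects to a walk in this multigraph that repeats no edge. The chains defining the limiting quotient distance can also be taken to repeat no gluing pair. Each index on such a walk lies on a cycle or on a self-avoiding path between its ends. So for fixed $J_1$ and large $J$, distances between points of the first $J_1$ spaces are computed within the first $J$ spaces, with probability close to $1$, both for large $n$ and in the limit.

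The first $J$ spaces are joined by finitely many edges. These have length $1/a\to0$, and their endpoints are independent samples from the normalised measures. Embed each space and its limit in a common space, and couple the endpoints so that they converge. The glued spaces then converge for $d_{\rm GP}$. The remaining mass is controlled as in (6.1).

Thus $\mathscr G_n$ converges to the glued ensemble. By Theorem 2.4, that ensemble has the law of $\mathscr G(A,\beta,c)$. ∎

## Notation

| Symbol | Meaning |
|---|---|
| $\kappa$, $a$ | Edge intensities and distance scale |
| $r$, $w=r/a$ | Dominating weights and masses |
| $y$, $\Pi$, $\omega$ | Critical basis, its projection, and the rescaled gap below it |
| $\mu_n$, $\mu$ | Discrete and limiting vector-valued measures |
| $X$, $T$ | Limiting field and its first passage process |
| $\Lambda_t$, $S_t$ | Thresholds and their critical coordinates |
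| $\mathscr G_n$, $\mathscr G_n^L$ | Components with the rescaled graph distance and red distance |
| $\mathscr G^L$, $\mathscr G(A,\beta,c)$ | Their limits |

## References

[ABG12] L. Addario-Berry, N. Broutin, C. Goldschmidt, *The continuum limit of critical random graphs*, Probab. Theory Related Fields 152 (2012).

[ABGM17] L. Addario-Berry, N. Broutin, C. Goldschmidt, G. Miermont, *The scaling limit of the minimum spanning tree of the complete graph*, Ann. Probab. 45 (2017).

[AC25] O. Angtuncio Hernández, D. Clancy Jr., *Multitype Lévy trees as scaling limits of multitype Bienaymé-Galton-Watson trees*, arXiv:2502.04238.

[AL98] D. Aldous, V. Limic, *The entrance boundary of the multiplicative coalescent*, Electron. J. Probab. 3 (1998).

[Ald97] D. Aldous, *Brownian excursions, critical random graphs and the multiplicative coalescent*, Ann. Probab. 25 (1997).

[ALW16] S. Athreya, W. Löhr, A. Winter, *The gap between Gromov-vague and Gromov–Hausdorff-vague topology*, Stochastic Process. Appl. 126 (2016).

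[AN84] M. Aizenman, C. Newman, *Tree graph inequalities and critical behavior in percolation models*, J. Stat. Phys. 36 (1984).

[AP98] D. Aldous, J. Pitman, *The standard additive coalescent*, Ann. Probab. 26 (1998).

[BBBSW23] J. Baslingker, S. Bhamidi, N. Broutin, S. Sen, X. Wang, *Scaling limits and universality: critical percolation on weighted graphs converging to an $L^3$ graphon*, arXiv:2303.10082.

[BBSW14] S. Bhamidi, N. Broutin, S. Sen, X. Wang, *Scaling limits of random graph models at criticality: universality and the basin of attraction of the Erdős–Rényi random graph*, arXiv:1411.3417.

[BDW21] N. Broutin, T. Duquesne, M. Wang, *Limits of multiplicative inhomogeneous random graphs and Lévy trees: limit theorems*, Probab. Theory Related Fields 181 (2021).

[Ber96] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[BHS18] S. Bhamidi, R. van der Hofstad, S. Sen, *The multiplicative coalescent, inhomogeneous continuum random trees, and new universality classes for critical random graphs*, Probab. Theory Related Fields 170 (2018).

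[BSW17] S. Bhamidi, S. Sen, X. Wang, *Continuum limit of critical inhomogeneous random graphs*, Probab. Theory Related Fields 169 (2017).

[CKL24] D. Clancy Jr., V. Konarovskyi, V. Limic, *Degree corrected stochastic block model: excursion representation*, arXiv:2409.18894.

[Cla24] D. Clancy Jr., *Component sizes of rank-2 multiplicative random graphs*, arXiv:2410.09224.

[CM20] L. Chaumont, M. Marolleau, *Fluctuation theory for spectrally positive additive Lévy fields*, Electron. J. Probab. 25 (2020).

[Dav82] E. B. Davies, *Metastable states of symmetric Markov semigroups II*, J. London Math. Soc. 26 (1982).

[DGP11] A. Depperschmidt, A. Greven, P. Pfaffelhuber, *Marked metric measure spaces*, Electron. Commun. Probab. 16 (2011).

[DZ01] K. Dzhaparidze, J. H. van Zanten, *On Bernstein-type inequalities for martingales*, Stochastic Process. Appl. 93 (2001).

[Fre75] D. Freedman, *On tail probabilities for martingales*, Ann. Probab. 3 (1975).

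[GPW09] A. Greven, P. Pfaffelhuber, A. Winter, *Convergence in distribution of random metric measure spaces*, Probab. Theory Related Fields 145 (2009).

[HS26] W. Hu, W. Sun, *Perron–Wright asymptotics and critical component processes for inhomogeneous random graphs*, arXiv:2610.23003.

[HW25] A. Haig, M. Wang, *Random bipartite graphs with i.i.d. weights and applications to inhomogeneous random intersection graphs*, preprint, 2025.

[KL21] V. Konarovskyi, V. Limic, *Stochastic block model in a new critical regime and the interacting multiplicative coalescent*, Electron. J. Probab. 26 (2021).

[NP08] A. Nachmias, Y. Peres, *Critical random graphs: diameter and mixing time*, Ann. Probab. 36 (2008).

[Ros21] R. Rossignol, *Scaling limit of dynamical percolation on critical Erdős–Rényi random graphs*, Ann. Probab. 49 (2021).

[Sel83] T. Sellke, *On the asymptotic distribution of the size of a stochastic epidemic*, J. Appl. Probab. 20 (1983).

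[Wan23] M. Wang, *Large random intersection graphs inside the critical window and triangle counts*, arXiv:2309.13694.
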